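\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{Int}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title[Generic homeomorphisms of Menger compacta]{Generic homeomorphisms of Menger compacta are neither unique nor conjugate to regular maps}
\author{Claude}
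\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B02; Secondary 54F15, 54H11, 03E15}
\keywords{generic homeomorphism, strong Rokhlin property, Menger curve, Sierpi\'nski carpet, modulus of continuity}

\begin{document}

\begin{abstract}
We prove that all conjugacy classes are meager in the homeomorphism groups of the Menger compacta of positive dimension and of the Sierpi\'nski carpet, and that no one-dimensional Peano continuum without local cut points has a generic homeomorphism. For the Menger compacta and the carpet, as well as for closed manifolds of dimension at least $2$ and the Hilbert cube, we prove more: given any modulus of continuity, the typical homeomorphism is not conjugate to one that admits this modulus.
\end{abstract}

\maketitle

\section{Introduction}

The group $\Homeo(X)$ of a compact metric space $X$ is Polish in the topology of uniform convergence, so one can ask what a typical homeomorphism of $X$ looks like. The simplest possible answer is that there is only one. We say that $X$ \emph{has a generic homeomorphism} if $\Homeo(X)$ has a comeager conjugacy class; this is the \emph{strong Rokhlin property} of Glasner and Weiss \cite{GW08}. Answering a question of Akin, Hurley and Kennedy \cite{AHK}, Kechris and Rosendal \cite{KR} proved that the Cantor set has a generic homeomorphism. Akin, Glasner and Weiss \cite{AGW} described it explicitly, and Kwiatkowska \cite{Kw} showed that the Cantor set even has generic tuples of homeomorphisms.

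The problem is less well understood for connected spaces. There is a comeager conjugacy class in the group of increasing homeomorphisms of the interval \cite{KR} and in the homeomorphism group of the universal Wa\.zewski dendrite \cite{Du}. Dense conjugacy classes exist for the Hilbert cube \cite{GW01} and for the pseudo-arc \cite{BM,PS}; see \cite{Ma} for recent work on these properties. The closest connected relatives of the Cantor set are the universal Menger compacta $\mu^k$, of which the Cantor set is $\mu^0$ and the Menger curve is $\mu^1$. They are homogeneous and are built from finite combinatorial data \cite{Be}, and their homeomorphism groups are totally disconnected \cite{OT}. To our knowledge, it was open for every $k\geq 1$ whether $\mu^k$ has a generic homeomorphism. We show that it never does.

\begin{theorem}\label{th:classes}
\leavevmode
\begin{enumerate}
\item\label{i:all} Let $X$ be a compact, connected $\mu^k$-manifold with $k\geq1$ (for example, $\mu^k$ itself) or the Sierpi\'nski carpet. Then every conjugacy class in $\Homeo(X)$ is meager.
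\item\label{i:curves} No one-dimensional Peano continuum without local cut points has a generic homeomorphism.
\end{enumerate}
\end{theorem}

The Wa\.zewski dendrite shows that the assumption on local cut points cannot be dropped from \ref{i:curves}.

When there is no single generic homeomorphism, one may still hope that typical homeomorphisms become regular after a change of coordinates. On the interval and on the circle, every homeomorphism is conjugate to a bi-Lipschitz one \cite{DKN}. On manifolds of higher dimension, Yano \cite{Ya} proved that the typical homeomorphism has infinite entropy, so it is not conjugate to a Lipschitz map. Entropy says nothing about weaker regularity, because H\"older homeomorphisms can have infinite entropy too \cite{FHT}. Our second theorem rules out every prescribed regularity. It contains Theorem~\ref{th:classes}~\ref{i:all} as the case where $\cK$ is a singleton.

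\begin{theorem}\label{th:moduli}
Let $X$ be a compact, connected $\mu^k$-manifold with $k\geq 1$, the Sierpi\'nski carpet, a closed, connected manifold of dimension at least $2$, or the Hilbert cube. Let $\cK\sub\Homeo(X)$ be a countable union of equicontinuous sets. Then the homeomorphisms conjugate to an element of $\cK$ form a meager set. In particular, for any fixed compatible metric on $X$, the typical homeomorphism is not conjugate to a H\"older one.
\end{theorem}

The method comes from the work of Gutman, Tsankov and Zucker \cite{GTZ} on the action of $\Homeo(X)$ on the maximal connected chains of a manifold. They prove that the orbits are meager in dimension at least $3$ by means of one quantity, the winding number around a fixed annulus. A homeomorphism that moves points by less than a fixed $\eps$ changes it by a bounded amount. Yet inside any open set of chains it can be made as large as one likes, by leading a thin tube around the annulus many times. Basso, Codenotti and Vaccaro \cite{BCV} extended their argument to many Peano continua, including the Menger curve and the carpet.

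We carry this idea over from chains to conjugacy. A chain can be wound at its free end. For a homeomorphism, we first have to find a place, present after every small perturbation, where a small change has a large effect on both the past and the future. This is a topological version of a heteroclinic point. Near it we lead an arc back and forth many times, and we record the passes by counting connected components instead of turns. Making a count outgrow any given sequence by local perturbations is also the mechanism of Kaloshin's theorem on periodic points \cite{Ka}, and the use of small periodic trapping regions is standard in $C^0$ dynamics \cite{AHK}.

The proof needs local connectedness, as well as homeomorphisms with small support that shrink open sets. It therefore leaves the following cases open.

\begin{question}
Does the pseudo-arc have a generic homeomorphism? Are all conjugacy classes meager for every non-degenerate, strongly locally homogeneous Peano continuum?
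\end{question}

Both theorems are proved in Section~\ref{sec:proofs} from a local flexibility property of $X$. In Section~\ref{sec:flexible}, we verify this property for the spaces listed above.

\section{Proofs of Theorems \ref{th:classes} and \ref{th:moduli}}\label{sec:proofs}

Let $(X,d)$ be a Peano continuum with more than one point and let $G=\Homeo(X)$, with the metric $d_G(g,h)=\sup_x d(gx,hx)$. For an open set $O\sub X$, let $G_O$ be the group of all $g\in G$ that fix $X\sm O$ pointwise. For $A\sub X$ and $a>0$, put
\[
A^{a}=\{x: d(x,A)<a\},\qquad A^{[a]}=\{x: d(x,A)\leq a\}.
\]
A \emph{local cut point} is a point whose removal disconnects some connected open set. A point is \emph{wandering} for $f\in G$ if it has a neighborhood $O$ with $f^j(O)\cap O=\emptyset$ for all $j\geq1$. We use three standard facts of continuum theory, all found in \cite{Na}: connected open subsets of $X$ are arcwise connected, the boundary bumping theorem, and the cut wire theorem.

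\begin{defn}\label{d:flexible}
A compact subset $A$ of an open set $O$ is \emph{compressible in $O$} if for every non-empty, open $B\sub O$ there is $g\in G_O$ with $gA\sub B$.

Let $\Omega\sub X$ be non-empty and open. A point $x\in\Omega$ is \emph{compressible} if for every connected open $O$ with $x\in O\sub\Omega$, some compact neighborhood of $x$ is compressible in $O$. We call $\Omega$ \emph{flexible} if it contains no local cut points and every non-empty, open subset of $\Omega$ contains an arc of compressible points.
\end{defn}

If $A$ is compressible in $O$, then so is every compact subset of $A$, and $gA$ is compressible in $gO$ for every $g\in G$. The following is proved in Section~\ref{sec:flexible}.

\begin{prop}\label{p:flexible}
A non-empty, open set $\Omega\sub X$ is flexible in each of the following cases:
\begin{enumerate}
\item $\Omega=X$ is a closed manifold of dimension at least $2$ or the Hilbert cube;
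\item $\Omega$ is a $\mu^k$-manifold with $k\geq1$;
\item $\Omega$ is homeomorphic to an open subset of the Sierpi\'nski carpet.
\end{enumerate}
\end{prop}

\textbf{Until the end of Proposition~\ref{p:main}, $\Omega$ is a fixed flexible subset of $X$.} The first lemma supplies all of our perturbations.

\begin{lemma}\label{l:place}
Let $O\sub\Omega$ be connected and open and let $B_1,\dots,B_r\sub O$ be non-empty and open.
\begin{enumerate}
\item\label{i:points} If $x_1,\dots,x_r\in O$ are distinct compressible points, there is $g\in G_O$ with $gx_i\in B_i$ for all $i$.
\item\label{i:sets} If $A_1,\dots,A_r$ are non-empty compact sets that are compressible in pairwise disjoint open sets $O_1,\dots,O_r\sub O$, respectively, there is $g\in G_O$ with $gA_i\sub B_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:points} Move the points one at a time. At step $i$, remove from $O$ the current positions of the other points. As there are no local cut points, what remains is a connected open set $O'$. It contains $x_i$ and meets $B_i$, so some element of $G_{O'}$ moves $x_i$ into $B_i$.

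\ref{i:sets} Choose compressible points $x_i\in O_i$ and let $g'$ be given by \ref{i:points}. The open sets $O_i\cap g'^{-1}B_i$ are non-empty, so there are $g_i\in G_{O_i}$ with $g_iA_i\sub O_i\cap g'^{-1}B_i$. Take $g=g'g_1\cdots g_r$.
\end{proof}

Here is the plan. We fix compact sets $R$ and $T$ and count the components of the set of points that travel from near $R$ to near $T$ in exactly $\ell$ steps. By local connectedness, this number is bounded on the small conjugates of an equicontinuous family (Lemma~\ref{l:bounded}). Now suppose that a wandering point is approached both by points that come from $R$ and by points that go to $T$. Near it, the first kind can be joined to the second by any number of disjoint thin tubes, and a perturbation along each tube creates a new component (Lemma~\ref{l:unbounded}). The time $\ell$ is chosen before the number of tubes, so the count beats any bound. It remains to produce such wandering points robustly, which we do with a tube that is mapped into itself (Lemma~\ref{l:robust}).

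\begin{defn}
A \emph{marking} is a triple $(R,T,\eps)$, where $R,T\sub X$ are non-empty compact sets and $\eps>0$. Given a marking, $f\in G$ and $\ell\geq1$, the \emph{transit number} $c_\ell(f)$ is the number of components of the compact set
\[
Z_\ell(f)=R^{[4\eps]}\cap f^{-\ell}\big(T^{[4\eps]}\big)
\]
that meet $R^{\eps}\cap f^{-\ell}(T^{\eps})$.
\end{defn}

\begin{lemma}\label{l:bounded}
Fix a marking $(R,T,\eps)$ and $\ell\geq1$.
\begin{enumerate}
\item\label{i:open} For every integer $r\geq1$, the set $\{f\in G: c_\ell(f)\geq r\}$ is open.
\item\label{i:bound} If $\cK\sub G$ is equicontinuous, then $c_\ell$ is bounded on the set
\[
\{gkg^{-1}: k\in\cK,\ d_G(g,1)<\eps\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:open} Let $x_1,\dots,x_r\in R^\eps\cap f^{-\ell}(T^\eps)$ lie in distinct components of $Z_\ell(f)$. As $Z_\ell(f)$ is compact, it is covered by pairwise disjoint open sets $U_1,\dots,U_r$ with $x_i\in U_i$. The map $f^\ell$ sends the compact set $R^{[4\eps]}\sm\bigcup_iU_i$ into the complement of $T^{[4\eps]}$, and it sends each $x_i$ into $T^\eps$. Both conditions persist for $f'$ close to $f$, and together they imply that $c_\ell(f')\geq r$.

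\ref{i:bound} The family $\{k^\ell:k\in\cK\}$ is equicontinuous. By local connectedness, we can cover $X$ by finitely many connected sets $U_1,\dots,U_s$ such that $U_j$ and $k^\ell U_j$ have diameter at most $\eps$ for all $j$ and all $k\in\cK$. Let $f=gkg^{-1}$ with $k\in\cK$ and $d_G(g,1)<\eps$. The connected sets $gU_j$ cover $X$, and both $gU_j$ and $f^\ell(gU_j)=gk^\ell U_j$ have diameter at most $3\eps$. Hence every $gU_j$ that meets $R^\eps\cap f^{-\ell}(T^\eps)$ is contained in $Z_\ell(f)$. Each component counted by $c_\ell(f)$ thus contains one of the sets $gU_j$, so $c_\ell(f)\leq s$.
\end{proof}

\begin{defn}\label{d:crossing}
A \emph{crossing} of $f\in G$ for the marking $(R,T,\eps)$ is a wandering point $y\in\Omega$, together with a non-degenerate continuum $K\ni y$, such that:
\begin{enumerate}
\item\label{i:past} $y$ is in the closure of $\bigcup_{m\geq0}f^m(R)$, but $K\cap f^m(R^{[4\eps]})=\emptyset$ for all $m\geq0$;
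\item\label{i:future} $y$ is in the closure of $\bigcup_{n\geq1}f^{-n}(T)$, but $y\notin f^{-n}(T^{[4\eps]})$ for all $n\geq1$.
\end{enumerate}
\end{defn}

For a smooth map, one should think of $K$ as a piece of the unstable curve of one saddle and of $y$ as a point where it crosses the stable curve of another.

\begin{lemma}\label{l:unbounded}
Suppose that $f$ has a crossing for the marking $(R,T,\eps)$. Then for every neighborhood $\cV$ of $f$, there is $\ell$ such that $c_\ell$ is unbounded on $\cV$.
\end{lemma}

\begin{proof}
Let $(y,K)$ be the crossing. Choose a connected open $O$ with $y\in O\sub\Omega$, so small that $f^j(O)\cap O=\emptyset$ for all $j\geq1$ and $fg^{-1}\in\cV$ for all $g\in G_O$. If $g\in G_O$ and $f'=fg^{-1}$, then for all $m\geq0$ and $n\geq1$,
\begin{equation}\label{eq:wandering}
f'^{-m}=f^{-m}\quad\text{and}\quad f'^{\,n}=f^ng^{-1}\qquad\text{on }O.
\end{equation}

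We first choose $n$ and then $m$. By Definition~\ref{d:crossing}~\ref{i:future}, there is $n\geq1$ such that the open set $Q=O\cap f^{-n}(T^\eps)$ is non-empty. The set $\hat Q=O\cap f^{-n}(T^{[4\eps]})$ is closed in $O$, contains $Q$ and misses $y$. By boundary bumping, there is a non-degenerate continuum $K'$ with $y\in K'\sub K\cap O$. Pick $z\in K'\sm\{y\}$. As $O\sm\{y\}$ is connected, it contains a path from $z$ to $Q$. Let $O_1$ be a connected open neighborhood of this path with $\cl{O_1}\sub O\sm\{y\}$. Let $O_2\sub O$ be a connected open neighborhood of $y$ disjoint from $O_1\cup\hat Q$.

By Definition~\ref{d:crossing}~\ref{i:past}, there is $m\geq0$ such that the open set $P=O\cap f^m(R^\eps)$ meets $O_2$. The set $\hat P=O\cap f^m(R^{[4\eps]})$ is closed in $O$, contains $P$ and misses $K'$. Let $O_3$ be the component of $O\sm\hat P$ that contains $K'$. Put $\ell=m+n$.

The open sets $Q\cap O_1$ and $O_3\cap O_1$ are non-empty, the latter because it contains $z$. By Lemma~\ref{l:place}, there is $g_0\in G_{O_1}$ such that $g_0Q$ meets $O_3$. Since $g_0$ fixes $O_2$ pointwise, $g_0\hat Q$ misses $O_2$. Both $O_2$ and $O_3$ contain $y$, so $W=O_2\cup O_3$ is connected and open. We have arranged that
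\begin{equation}\label{eq:W}
W\cap P\neq\emptyset,\qquad W\cap g_0Q\neq\emptyset,\qquad W\cap\hat P\cap g_0\hat Q=\emptyset.
\end{equation}

Now let $r\geq1$ be arbitrary. Take an arc of compressible points in $W$ and mark $2r$ points on it, in order. By Lemma~\ref{l:place}, some element of $G_W$ moves the odd-numbered points into $P$ and the even-numbered ones into $g_0Q$. The image arc runs back and forth between these two sets, so it contains $r$ pairwise disjoint subarcs, each meeting both $P$ and $g_0Q$. Thicken them to connected open sets $W_1,\dots,W_r$ whose closures are pairwise disjoint and contained in $W$. By Lemma~\ref{l:place} again, there are $g_i\in G_{W_i}$ such that $g_ig_0Q$ meets $P\cap W_i$. Put $g=g_r\cdots g_1g_0\in G_O$ and $f'=fg^{-1}\in\cV$.

Let $Z=f'^{\,m}(Z_\ell(f'))$. By \eqref{eq:wandering},
\[
O\cap Z=\hat P\cap g\hat Q\qquad\text{and}\qquad O\cap f'^{\,m}\big(R^\eps\cap f'^{-\ell}(T^\eps)\big)=P\cap gQ.
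\]
The boundary of $W_i$ lies in $W$ and is fixed pointwise by $g_1,\dots,g_r$. By \eqref{eq:W}, it therefore misses $Z$. So the sets $Z\cap W_i$ are pairwise disjoint and clopen in $Z$, and each of them meets $P\cap gQ$. It follows that $c_\ell(f')\geq r$.
\end{proof}

\begin{lemma}\label{l:robust}
Let $f_0\in G$ have a non-wandering point in $\Omega$ and let $\delta>0$. Then there are a marking and an open set $\cU\sub G$ such that $\cU$ contains an element $\delta$-close to $f_0$ and every element of $\cU$ has a crossing for this marking.
\end{lemma}

\begin{proof}
Let $O\sub\Omega$ be a connected open neighborhood of the non-wandering point, of diameter less than $\delta$. Let $p\geq1$ be least such that $f_0^p(O)\cap O\neq\emptyset$. Choose a compact set $C'\sub f_0^p(O)\cap O$ that has non-empty interior and is compressible in $O$, and put $C=f_0^{-p}(C')\sub O$.

\emph{The tube.} In $\Int C$, take two disjoint arcs $\gamma$ and $R$ of compressible points. Let $x_1,x_3$ be the endpoints of $\gamma$, let $x_2$ be another point of $\gamma$, and let $x_4,x_5$ be the endpoints of $R$. Choose pairwise disjoint, connected open sets $O_1,\dots,O_5\sub C$ with $x_i\in O_i$. We make the following choices, in order.
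\begin{itemize}
\item $D'$ is an open neighborhood of $x_2$ whose closure is compressible in $O_2$.
\item $\gamma=\gamma_1\cup\gamma_2\cup\gamma_3$ is a subdivision into three consecutive arcs with $x_1\in\gamma_1$, $\gamma_2\sub D'$ and $x_3\in\gamma_3$.
\item $J$ and $J'$ are compact neighborhoods of the points $\gamma_1\cap\gamma_2$ and $\gamma_2\cap\gamma_3$, respectively, that are compressible in disjoint open subsets of $D'$.
\item $D\ni x_1$ and $E\ni x_3$ are connected open sets whose closures are compressible in $O_1$ and $O_3$, respectively. They are so small that $\cl D$ misses $\gamma_2\cup\gamma_3\cup R$ and $\cl E$ misses $\gamma_1\cup\gamma_2\cup R$.
\item $A$ and $B$ are non-empty open sets whose closures are compressible in disjoint open subsets of $D$, and $T\sub A$ is compact with non-empty interior.
\item $N_1$, $N_2$, $N_3$ are connected open neighborhoods of $\cl D\cup\gamma_1$, $\gamma_2$, $\gamma_3\cup\cl E$, respectively. They are so thin that their closures lie in $C\sm R$ and
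\[
\cl{N_2}\sub D',\quad \cl{N_1}\cap\cl{N_3}=\emptyset,\quad \cl{N_1}\cap\cl{N_2}\sub J,\quad \cl{N_2}\cap\cl{N_3}\sub J'.
\]
\end{itemize}
The tube $N=N_1\cup N_2\cup N_3$ is connected and open. Choose $\eps>0$ with $R^{[4\eps]}\sub C\sm N$ and $T^{[4\eps]}\sub A$. Our marking is $(R,T,\eps)$.

Let $\cU$ be the set of all $f\in G$ such that, writing $F=f^p$:
\begin{enumerate}[label=(\alph*)]
\item\label{c:a} $f^j(C)\cap C=\emptyset$ for $0<j<p$;
\item\label{c:b} $F(C)\sub N$;
\item\label{c:c} $F(\cl D\cup\cl{D'}\cup\{x_4\})\sub D$ and $F(\cl E\cup\{x_5\})\sub E$;
\item\label{c:d} $F(\cl A\cup J)\sub\Int T$ and $F(\cl B\cup J')\sub B$.
\end{enumerate}
Each condition requires a compact set to be mapped into an open set, so $\cU$ is open.

\emph{The set $\cU$ comes $\delta$-close to $f_0$.} Choose $h_1\in G_O$ with $h_1C'\sub N$. Then $F_1=h_1f_0^p$ maps $C$ into $N$. The $F_1$-images of the five sets $\cl D$, $\cl{D'}$, $\cl E$, $\{x_4\}$, $\{x_5\}$ are compressible in the pairwise disjoint open sets $F_1(O_i)\sub N$. By Lemma~\ref{l:place}~\ref{i:sets}, there is $h_2\in G_N$ such that $F_2=h_2F_1$ satisfies \ref{c:c}.

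The $F_2$-images of $\cl A$, $\cl B$, $J$, $J'$ are compressible in pairwise disjoint open subsets of $F_2(D\cup D')\sub D$. By the same lemma, there is $h_3\in G_D$ such that $F_3=h_3F_2$ satisfies \ref{c:d}. Since $h_2$ and $h_3$ preserve $N$, and $h_3$ preserves $D$ and $E$, the map $F_3$ also satisfies \ref{c:b} and \ref{c:c}.

Put $f=h_3h_2h_1f_0$. As $h_3h_2h_1\in G_O$, we have $d_G(f,f_0)<\delta$. By the minimality of $p$, on $O$ we have $f^j=f_0^j$ for $0<j<p$ and $f^p=F_3$. Thus $f\in\cU$.

\emph{Every $f\in\cU$ has a crossing.} Let $F=f^p$ and let $L$ be the Hausdorff limit of a subsequence of the arcs $F^j(R)$. This is a continuum. By \ref{c:b}, the compact sets $F^j(C)$ decrease, and $L$ lies in all of them. Consequently,
\begin{equation}\label{eq:pastL}
F^{-j}(L)\sub F(C)\sub N\qquad\text{for all }j\geq0.
\end{equation}
By \ref{c:c}, for $j\geq2$ the arc $F^j(R)$ meets the compact sets $F(\cl D)\sub N_1$ and $F(\cl E)\sub N_3$. Hence so does $L$.

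We claim that some component $K$ of the compact set $L_2=L\sm(N_1\cup N_3)\sub N_2$ meets both $\cl{N_1}$ and $\cl{N_3}$. Otherwise, by the cut wire theorem, $L_2$ is a disjoint union of compact sets $L'\supseteq L_2\cap\cl{N_1}$ and $L''\supseteq L_2\cap\cl{N_3}$. Then $L'\cup(L\cap\cl{N_1})$ and $L''\cup(L\cap\cl{N_3})$ disconnect $L$, which is impossible. So we have a continuum $K\sub L\cap N_2$ that meets both $J$ and $J'$. In particular, it is non-degenerate.

Consider the open set $H=\bigcup_{j\geq0}F^{-j}(A)$. By \ref{c:d}, it contains $J$. It misses $J'$, because $J'\cap A=\emptyset$ and $F^j(J')\sub B$ for all $j\geq1$. As $K$ is connected, there is a point $y\in K\cap(\cl H\sm H)$. We check that $(y,K)$ is a crossing. We use the following consequence of \ref{c:a} and \ref{c:b}: if $n\geq0$ is not a multiple of $p$, then $f^n(C)\cap C=\emptyset$.

First, $y\in N_2$. The set $f^n(N_2)$ lies in $D$ if $n$ is a positive multiple of $p$, by \ref{c:c}, and it lies outside $C$ if $n\geq1$ is not a multiple of $p$. In both cases it misses $N_2$, so $y$ is wandering.

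Next, $y\in L$, so $y$ is in the closure of $\bigcup_mf^m(R)$. If $m\geq 0$ is a multiple of $p$, then $f^{-m}(K)\sub N$ by \eqref{eq:pastL}, so $f^{-m}(K)$ misses $R^{[4\eps]}$. For the other $m\geq0$, the set $f^m(R^{[4\eps]})$ misses $C\supseteq K$. This gives Definition~\ref{d:crossing}~\ref{i:past}.

Finally, $H\sub\bigcup_{j\geq1}F^{-j}(T)$ by \ref{c:d}, so $y$ is in the closure of $\bigcup_{n\geq1}f^{-n}(T)$. For $n\geq1$ a multiple of $p$, we have $f^n(y)\notin A$ because $y\notin H$. For the other $n\geq1$, we have $f^n(y)\notin C$. As $T^{[4\eps]}\sub A\sub C$, this gives Definition~\ref{d:crossing}~\ref{i:future}.
\end{proof}

The last three lemmas combine to give the general form of our result.

\begin{prop}\label{p:main}
There is an open set $\cU_\Omega\sub G$ with the following properties:
\begin{enumerate}
\item\label{i:dense} the closure of $\cU_\Omega$ contains every $f\in G$ that has a non-wandering point in $\Omega$;
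\item\label{i:meager} for every equicontinuous $\cK\sub G$, the elements of $\cU_\Omega$ that are conjugate to an element of $\cK$ form a meager set.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cU_\Omega$ be the union of all the sets $\cU$ given by Lemma~\ref{l:robust}. Then \ref{i:dense} holds. Countably many of these sets cover $\cU_\Omega$, so it is enough to prove \ref{i:meager} for one such $\cU$, with its marking $(R,T,\eps)$.

Let $\{g_i:i\in\mathbb N\}$ be dense in $G$. Every element of $G$ has the form $gg_i$ with $d_G(g,1)<\eps$. So the set of conjugates of elements of $\cK$ is the union of the sets
\[
\Sigma_i=\{gkg^{-1}: k\in g_i\cK g_i^{-1},\ d_G(g,1)<\eps\}.
\]
We show that each $\Sigma_i\cap\cU$ is nowhere dense. Let $\cV\sub\cU$ be non-empty and open. By Lemma~\ref{l:unbounded}, there is $\ell$ such that $c_\ell$ is unbounded on $\cV$. The family $g_i\cK g_i^{-1}$ is equicontinuous, so by Lemma~\ref{l:bounded}~\ref{i:bound} there is $r$ with $c_\ell<r$ on $\Sigma_i$. The set $\{f\in\cV:c_\ell(f)\geq r\}$ is then non-empty and disjoint from $\Sigma_i$, and it is open by Lemma~\ref{l:bounded}~\ref{i:open}.
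\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moduli}]
By Proposition~\ref{p:flexible}, we can take $\Omega=X$. Every homeomorphism of a compact space has a non-wandering point, so $\cU_X$ is dense as well as open. The first assertion now follows from Proposition~\ref{p:main}~\ref{i:meager}. For the second, every H\"older homeomorphism belongs to one of the equicontinuous sets
\[
\{f\in G: d(fx,fy)\leq j\,d(x,y)^{1/j}\text{ for all }x,y\in X\},\qquad j\geq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:classes}]
Part \ref{i:all} is a special case of Theorem~\ref{th:moduli}. For \ref{i:curves}, we use the fact that a one-dimensional Peano continuum without local cut points either is the Menger curve or has a non-empty open subset homeomorphic to an open subset of the Sierpi\'nski carpet (see \cite[Section~1]{BCV} and the references given there). In both cases, Proposition~\ref{p:flexible} provides a flexible set $\Omega$. The identity has non-wandering points in $\Omega$, so $\cU_\Omega$ is non-empty. By Proposition~\ref{p:main}~\ref{i:meager}, every conjugacy class is meager in this open set, so none is comeager in $G$.
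\end{proof}

\section{Flexibility of Menger manifolds and of the carpet}\label{sec:flexible}

In this section, we prove Proposition~\ref{p:flexible}. It is classical that the spaces listed there have no local cut points, so we only have to find compressible points. We say that $\Omega$ is \emph{locally homogeneous} if $G_O$ acts transitively on every connected open $O\sub\Omega$. This follows from strong local homogeneity of $\Omega$, which makes the $G_O$-orbits open. In particular, it holds for manifolds without boundary, for the Hilbert cube \cite{vM}, and for $\mu^k$-manifolds \cite[Theorem~3.2.2]{Be}.

\begin{lemma}\label{l:criterion}
Let $\Omega$ be locally homogeneous and without local cut points. Suppose that every non-empty, connected open $O\sub\Omega$ contains a point $x$ and a compact set $A$ with non-empty interior such that $G_O$ can move $A$ into any neighborhood of $x$. Then $\Omega$ is flexible.
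\end{lemma}

\begin{proof}
As $G_O$ can move $x$ into any non-empty open subset of $O$, the set $A$ is compressible in $O$. Given $y\in O$, choose $g\in G_O$ with $gy\in\Int A$. Then $g^{-1}A$ is a neighborhood of $y$ that is compressible in $O$. So all points of $\Omega$ are compressible, and every non-empty open subset of $X$ contains an arc.
\end{proof}

In a manifold, the hypothesis of Lemma~\ref{l:criterion} is verified by radial homeomorphisms of a small ball. The same works for the Hilbert cube, because it is homogeneous and homeomorphic to its own cone \cite{vM}. This proves Proposition~\ref{p:flexible}~(i).

Menger manifolds have no radial homeomorphisms, and we use two theorems of Bestvina instead. All spaces below are locally compact, separable and metrizable, and $LC^{k-1}$ means locally $(k-1)$-connected. A proper surjection between $LC^{k-1}$ spaces is a \emph{$UV^{k-1}$ map} if every neighborhood $U$ of a fiber contains a neighborhood $V$ of this fiber such that all maps $S^i\to V$ with $i<k$ are null-homotopic in $U$. A composition of such maps is again $UV^{k-1}$.

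\begin{fact}[Bestvina \cite{Be}; see also \cite{CKT}]\label{f:bestvina}
Let $k\geq1$.
\begin{enumerate}
\item\label{i:res} Every $LC^{k-1}$ space of dimension at most $k$ is the image of a $\mu^k$-manifold under a $UV^{k-1}$ map.
\item\label{i:near} If $q\colon M\to M'$ is a $UV^{k-1}$ map between $\mu^k$-manifolds and $\mathcal W$ is an open cover of $M'$, then some homeomorphism $M\to M'$ is $\mathcal W$-close to $q$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Proposition~\ref{p:flexible}~(ii)]
Let $O\sub\Omega$ be connected and open and let $x\in O$. Let $Y$ be obtained by attaching an arc to $O$, with one endpoint glued to $x$. Then $Y$ is $LC^{k-1}$ and $k$-dimensional, so by Fact~\ref{f:bestvina}~\ref{i:res} there is a $UV^{k-1}$ map from a $\mu^k$-manifold $M$ onto $Y$. Compose it with the map $Y\to O$ that collapses the arc. We obtain a $UV^{k-1}$ map $q\colon M\to O$ whose compact fiber $q^{-1}(x)$ has non-empty interior.

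For $w\in O$, put $\rho(w)=\min\{1,d(w,X\sm O)\}$, with $\rho=1$ if $O=X$. By Fact~\ref{f:bestvina}~\ref{i:near}, for each $j\geq1$ there is a homeomorphism $q_j\colon M\to O$ with
\[
d(q_jz,qz)\leq2^{-j}\rho(qz)\qquad\text{for all }z\in M.
\]
Let $g_j=q_jq_1^{-1}$. For $w=q_1z$, we have $d(g_jw,w)\leq\rho(qz)\leq2\rho(w)$. So $g_j$ extends by the identity to a continuous bijection of $X$, that is, to an element of $G_O$. The compact set $A=q_1(q^{-1}(x))$ has non-empty interior, and $g_jA$ lies within $2^{-j}$ of $x$. Lemma~\ref{l:criterion} applies.
\end{proof}

The carpet is not homogeneous, which is why Definition~\ref{d:flexible} asks only for arcs of compressible points. A \emph{carpet} in $S^2$ is the complement of a dense union of open Jordan discs that have pairwise disjoint closures and diameters tending to $0$. The boundaries of these discs are its \emph{peripheral circles}, and the points on none of them are \emph{buried}. It is well known that removing a peripheral circle does not disconnect any connected open subset of the carpet.

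\begin{fact}[Whyburn \cite{Wh}]\label{f:whyburn}
Every homeomorphism between peripheral circles of two carpets extends to a homeomorphism between the carpets.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{p:flexible}~(iii)]
Identify $\Omega$ with an open subset of a carpet $S\sub S^2$. By Moore's theorem, collapsing each closed complementary disc to a point yields a $2$-sphere $\Sigma$. Let $q\colon S\to\Sigma$ be the induced surjection and let $\Delta\sub\Sigma$ be the countable set of collapsed discs. Then $q$ maps the set of buried points homeomorphically onto $\Sigma\sm\Delta$. In particular, every non-empty open subset of $S$ contains an arc of buried points, so it suffices to show that the buried points of $\Omega$ are compressible. Call a closed Jordan disc $D\sub\Sigma$ \emph{good} if $\partial D\cap\Delta=\emptyset$. In this case, $q^{-1}(D)$ is a carpet and $q^{-1}(\partial D)$ is one of its peripheral circles.

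Let $O\sub\Omega$ be connected and open, let $x\in O$ be buried, and put $O'=\Sigma\sm q(S\sm O)$. This is an open set, and $q^{-1}(O')$ is obtained from $O$ by removing the peripheral circles not contained in $O$. These circles form a locally finite family in $O$, they are nowhere dense, and none of them disconnects a connected open set. Hence $q^{-1}(O')$ is connected, and so is $O'$.

Choose a good disc $B\sub O'$ with $q(x)$ in its interior. We show that $q^{-1}(B)$ is compressible in $O$. Given a non-empty open $W\sub O$, choose a good disc $B'$ with $q^{-1}(B')\sub W$ that is either disjoint from $B$ or contained in $\Int B$. As $O'$ is connected and $\Delta$ is countable, there is a good disc $D\sub O'$ with $B\cup B'\sub\Int D$.

Fix two points of $\partial D$. Cut the annulus $D\sm\Int B$ into two discs along two disjoint arcs that start at these points and avoid $\Delta$, and do the same for $D\sm\Int B'$. This divides $D$ into three good discs in two ways, with the same pattern. Choose a homeomorphism between the two boundary graphs that is the identity on $\partial D$, maps $\partial B$ onto $\partial B'$, and matches the boundaries of corresponding discs. Lift it through $q$ and extend it over the three subcarpets by Fact~\ref{f:whyburn}. The result is a homeomorphism of the compact set $q^{-1}(D)\sub O$ that fixes $q^{-1}(\partial D)$ pointwise. It extends by the identity to an element of $G_O$, which maps $q^{-1}(B)$ onto $q^{-1}(B')\sub W$.
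\end{proof}

\end{document}
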